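# Periodic orbits around a black hole with a dark matter halo: exact classification and gravitational-wave signatures

Claude

*Autonomous unpublished manuscript*

## Abstract

Periodic orbits around a black hole in a Hernquist-type dark matter halo have so far been catalogued numerically. We classify them without any weak-field, small-eccentricity or dilute-halo expansion. Let $M_B$ be the black hole mass, and let $M_H$ and $a_0$ be the mass and scale of the halo. For $M_H\le a_0/10$ and $M_B\le a_0/100$, we prove that every prograde zoom-whirl label $(z,w,v)$ occurs exactly once at each eccentricity. The orbit is always smaller than its Schwarzschild counterpart, and its rotation number obeys a sharp differential inequality. Angular momentum cannot replace eccentricity in this classification, since three different orbits can share both the label and the angular momentum. For an arbitrary Einstein cluster we obtain a sharp upper bound on the periapsis advance at any eccentricity. Finally, the quadrupole waveform of one noncircular orbit determines all three Hernquist parameters. We construct a redshift-independent waveform invariant that vanishes exactly when the orbit crosses no matter.

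## I. Introduction

Extreme mass ratio inspirals are among the main targets of space-based gravitational wave (GW) detectors [1]. Over a few cycles the small body follows a geodesic, so its signal probes the spacetime of the central black hole and of any dark matter (DM) around it.

Levin and Perez-Giz [2] organized bound geodesics by the rotation number $q=\omega_\phi/\omega_r-1$. An orbit is periodic when $q$ is rational, and a prograde one is labelled by writing $q=w+v/z$ with $0\le v<z$ and $v,z$ coprime. For the Schwarzschild metric, Lim and Yeo [3] used the elliptic-integral solution to chart these orbits by label and eccentricity.

Cardoso et al. [4] constructed an exact black hole solution inside a Hernquist-type halo [5], modelled as an Einstein cluster [6]. Haroon and Zhu [7] computed its periodic orbits and waveforms for selected parameters. They also found that the halo draws in the innermost stable circular orbit (ISCO) and the marginally bound orbit (MBO). Similar numerical surveys now exist for other halos [8].

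Analytic results cover more limited regimes. For nearly circular orbits, matter reduces the periapsis advance [9,10] and can reverse it [11]. For eccentric orbits this effect has been studied numerically [12] and perturbatively [13], and Sarkar [14] obtained the first-order shift of the separatrix. The leading effect of an extended halo is a redshift [4], which can be absorbed into the masses [15]. Alipour et al. [16] bounded the remaining waveform difference from above, and recovered the parameters of a tapered halo from a continuous family of nearly circular orbits.

These works do not determine how many periodic orbits carry a given label, or whether a single eccentric orbit identifies the halo. In this paper we settle both questions, the second within the waveform model of Ref. [7]. The main result, Theorem 2, holds at all eccentricities and for every halo whose periodic orbits were computed in Ref. [7]. Theorem 1 extends the nearly circular result of Refs. [9,10] to arbitrary eccentricity in any Einstein cluster.

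Section II describes the spacetime. Section III treats bound geodesics and proves the inequalities on which the classification rests. Section IV classifies the periodic orbits, Sec. V studies their waveforms, and Sec. VI concludes. We set $G=c=1$.

## II. Black hole spacetime in a DM halo

An Einstein cluster has zero radial pressure. Its metric is

$$ds^2=-a\,dt^2+\frac{dr^2}{b}+r^2d\Omega^2,\qquad b=1-\frac{2m}{r},\qquad \frac{ra'}{a}=\frac{2m}{r-2m},\tag{2.1}$$

where a prime denotes $d/dr$. We assume $m>0$, $r>2m$, and that $m'=4\pi r^2\rho\ge0$ is continuous. Put $u=1/r$ and $N=a/b$. Equation (2.1) gives $N'/N=2m'/(r-2m)$, and hence

$$a_u=-2mN,\qquad a-ua_u=N,\qquad a_{uu}=\frac{2r^2Nm'}{b}\ge0 .\tag{2.2}$$

Nonnegative density therefore means that $a$ is a convex function of $u$. In vacuum it is linear.

The Hernquist-type solution [4] is

$$m=M_B+\frac{M_H(r-2M_B)^2}{(r+a_0)^2},\qquad a=\Big(1-\frac{2M_B}{r}\Big)e^{\Upsilon},\qquad \Upsilon=-\int_r^\infty\frac{2M_H}{Q}\,dr,\tag{2.3}$$

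where

$$Q=(r+a_0)^2-2M_H(r-2M_B)=(r+a_0-M_H)^2+M_H\xi,\qquad \xi=2a_0-M_H+4M_B .$$

For this solution we always assume

$$0<M_H\le a_0/10,\qquad 0<M_B\le a_0/100 .\tag{2.4}$$

Galactic halos, with $M_H/a_0\lesssim10^{-4}$, lie far inside this range.

Outside the horizon, $(r+a_0-M_H)^2\le Q\le(r+a_0)^2$. The function $N=e^\Upsilon(r+a_0)^2/Q$ increases to 1, so

$$-\Upsilon\le\frac{2M_H}{r+a_0-M_H}\le\frac29,\qquad 0.8<e^\Upsilon\le N\le1 .\tag{2.5}$$

We need one more property. Let $\ell=a_0-2M_H/3$ and $\eta=1/\ell$, and define

$$W=(u+\eta)^3a_{uu}=W_\infty\,e^\Upsilon\frac{(r+\ell)^3(r+a_0)}{Q^2},\qquad W_\infty=\frac{4M_H(a_0+2M_B)}{\ell^3}.$$

Write $\varrho=r+a_0$. Since $3/(r+\ell)\ge3/\varrho+2M_H/\varrho^2$,

$$\frac{W'}{W}=\frac3{r+\ell}+\frac1\varrho+\frac{6M_H-4\varrho}{Q}\ \ge\ \frac{4M_H\xi\varrho+4M_H^2(a_0+2M_B)}{\varrho^2Q}>0 .$$

Also $W/W_\infty\ge0.8\,(14/15)^3>1/2$. Thus $W$ increases with $r$, and

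$$W_\infty/2<W\le W_\infty\le0.47\,\eta .\tag{2.6}$$

## III. Geodesics, effective potential, and bound orbits

### A. Geodesics

Let $E$ and $L$ be the specific energy and angular momentum, and put $\lambda=L^{-2}$. Equatorial geodesics satisfy

$$\Big(\frac{du}{d\phi}\Big)^2=\frac{\lambda E^2-V}{N},\qquad V=a\,(\lambda+u^2),\qquad \frac{d\phi}{dt}=\frac LE\,a\,u^2 .\tag{3.1}$$

We use Darwin's parametrization [17], $u=(1+e\cos\chi)/p$ with $0\le e<1$. The turning points are $u_1=1/r_a=(1-e)/p$ and $u_2=1/r_p=(1+e)/p$. The condition $V(u_1)=V(u_2)=\lambda E^2$ fixes $\lambda$ and $E$.

Square brackets after a function denote divided differences, with repeated arguments understood as limits. An $n$th divided difference of $g$ is an average of $g^{(n)}/n!$ over the range of its arguments [18]. With $\Delta=(u-u_1)(u_2-u)$ we have $\lambda E^2-V=\Delta\,V[u_1,u,u_2]$. Therefore

$$\Big(\frac{d\chi}{d\phi}\Big)^2=R\equiv\frac{V[u_1,u,u_2]}{N(u)},\qquad 1+q=\frac1\pi\int_0^\pi\frac{d\chi}{\sqrt R}.\tag{3.2}$$

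We call $(p,e)$ a *bound orbit* if it lies outside the horizon, $\lambda>0$, and $R>0$ on $[u_1,u_2]$. For $e=0$ these are the stable circular orbits.

Put $\sigma=u_1+u_2$ and $\Sigma=u+\sigma$. A Schwarzschild black hole of mass $M$ has $R=1-2M\Sigma$. Its rotation number $q_S(P,e)$, with $P=p/M$, decreases from $\infty$ to $0$ on $P>6+2e$. We set $q_S=\infty$ for smaller $P$, and write $P_q(e)$ for the solution of $q_S(P,e)=q$.

### B. Effective potential and bound orbits

Write the chord of $a$ through the turning points as

$$\bar a(u)=\bar N(1-2\bar Mu)=c\,(\mu-u),\qquad \mu=\frac1{2\bar M},\qquad c=\frac{\bar N}{\mu}=-a[u_1,u_2].$$

By Eq. (2.2), the tangent to $a$ at radius $r$ is the line $N(r)\,(1-2m(r)u)$. Convexity therefore gives

$$m(r_p)\le\bar M\le m(r_a),\qquad N(r_p)\le\bar N\le N(r_a).$$

The gap between chord and curve is $d=\bar a-a=A\Delta$, where $A=a[u_1,u,u_2]\ge0$. Substituting $a=\bar a-A\Delta$ into $V$, we find

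$$\lambda=\mu\sigma-u_1^2-u_1u_2-u_2^2,\qquad NR=c\,(\mu-\Sigma)+A\Lambda,\tag{3.3}$$

$$\Lambda\equiv\lambda+u^2=\sigma(\mu-\Sigma)+(u+u_1)(u+u_2).\tag{3.4}$$

The values of $\Lambda$ at the turning points are $\Lambda_1=\sigma(\mu-u_2)$ and $\Lambda_2=\sigma(\mu-u_1)$. Since $d$ is concave and vanishes at $u_1$, we have $d_u\le d/(u-u_1)$. Hence

$$N-\bar N=u\,d_u-d\le A\,u_1(u_2-u).\tag{3.5}$$

**Theorem 1.** *Every bound orbit with $e>0$ in any Einstein cluster satisfies*

$$q\le q_S(p/\bar M,e)\le q_S\big(p/m(r_a),e\big).\tag{3.6}$$

*The first inequality is an equality if and only if $\rho=0$ between $r_p$ and $r_a$.*

*Proof.* Let $\bar R=1-2\bar M\Sigma$. Where $\bar R\le0$ we have $R>\bar R$ trivially. Where $\bar R>0$, Eq. (3.4) gives $\Lambda>u_1u_2$. Equations (3.3) and (3.5) then give

$$N(R-\bar R)=A\Lambda-(N-\bar N)\bar R\ge A\,\big[\Lambda-u_1(u_2-u)\big]\ge0 .$$

So $R\ge\bar R$ everywhere, and Eq. (3.2) yields the bound. If there is matter between the turning points, then $A>0$ on $(u_1,u_2)$ and the bound is strict. Otherwise $A=0$ and $R=\bar R$. ∎

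In particular, a prograde orbit requires an enclosed mass $m(r_a)\ge p/P_q(e)$, whatever the density profile.

### C. Two inequalities for the Hernquist halo

**Lemma.** *Assume (2.4). Suppose that $\lambda>0$, that $R\ge0$ on $[u_1,u_2]$, and that $R\le1$ somewhere on this interval. Then for every $\chi$*

$$\text{(i)}\quad p\,\frac{\partial R}{\partial p}\Big|_{e,\chi}>1-R,\qquad\qquad\text{(ii)}\quad R>R_S\equiv1-2M_B\Sigma .$$

*Proof.* **Step 1: a change of variable.** Put $y=u+\eta$, $x=1/y$ and $\zeta=u/y$. Subscripts 1 and 2 denote values at $u_1$ and $u_2$. Regard $\hat a=xa$ as a function of $x$. Then $\hat a_{xx}=W$, and the Lagrange formula for divided differences gives

$$B\equiv\hat a[x_1,x,x_2]=y_1\,y\,y_2\,A .$$

Since $W$ increases with $x$, all third divided differences of $\hat a$ are nonnegative. By Eq. (2.6), $W_\infty/4<B\le0.235\,\eta$. Consequently

$$\vartheta(u)\equiv\frac{yA}{c}=\frac{B}{c\,y_1y_2}$$

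is nonincreasing in $u$ all the way to the horizon, and $\vartheta_1\le2\vartheta_2$.

In the numerical bounds below, the unit of length is chosen so that $\mu=1$ for the orbit considered. Then $c=\bar N>0.8$. Since $\bar M\ge M_B$, Eq. (2.5) also gives

$$\bar N=\frac{a(u_1)}{1-2\bar Mu_1}\ge e^{\Upsilon(r_a)}\ge1-\frac{2M_H}{r_a+a_0-M_H}\ge\frac{r_a}{r_a+\ell}=\frac{\eta}{y_1}.$$

These two bounds on $\bar N$, together with $y_1y_2\ge\eta\sigma$, imply

$$\vartheta y_2\le0.235,\qquad\vartheta\sigma\le0.3 .\tag{3.7}$$

Let $k=2M_B\le1$ and $f=(1-ku_1)(1-ku_2)$. At the horizon $u_h=1/k$ we have $a=0$, so

$$c\,(u_h-1)=a[u_1,u_h,u_2]\,(u_h-u_1)(u_h-u_2).$$

Using $u_h+\eta>u_h$ and the monotonicity of $\vartheta$, we obtain

$$\delta\equiv1-k\le\vartheta(u)\,f\qquad\text{on }[u_1,u_2].\tag{3.8}$$

**Step 2: bounds on the orbit.** We claim that

$$\vartheta\le1,\qquad\eta<0.08,\qquad\sigma<1,\qquad u_2<0.675 .\tag{3.9}$$

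At a point where $R\le1$, Eqs. (3.3) and (3.5) give $\vartheta J\le y\Sigma$, where

$$J=\Lambda-u_1(u_2-u)=\sigma(1-\sigma)+u^2+u_1u .$$

If $u_2\le1/4$, then $1-2\Sigma\ge2(u_2-u-u_1)$, and so

$$2J-\Sigma=(\sigma-u)(1-2\Sigma)+2u_1u\ \ge\ 2(u_2-u)^2-2u_1^2+2u_1u\ \ge\ 0 .$$

Thus $u_2\le1/4$ implies $\vartheta_2\le2y_2$. For $y_2\le1/4$ this gives $\vartheta\le4y_2\le1$. For $y_2>1/4$, Eq. (3.7) gives $\vartheta\le0.94$.

Next suppose that $\eta\ge0.08$. If $u_2\le1/4$, then $\vartheta_2^2\le2\times0.235$. Otherwise $\vartheta_2\le0.235/0.33$. In both cases $\vartheta_2<0.72$, so Eq. (3.8) gives $k\eta>0.28\times0.08=0.0224$. This contradicts $k\eta=2M_B/\ell<0.0215$.

The last two claims are trivial if $u_2<1/2$. Otherwise $\vartheta_2\le0.47<u_2$. Since $\Lambda_2=u_2+u_1(1-\sigma)$, the condition $R(u_2)\ge0$ implies

$$u_2-\vartheta_2\le(1-\sigma)\,(1+\vartheta_2u_1/y_2).$$

Hence $\sigma<1$, and the right side is at most $1-\sigma+u_1$. So $2u_2\le1+0.235/u_2$, which gives $u_2<0.675$.

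**Step 3: the derivative.** Let $\mathcal D=-p\,\partial_p=u_1\partial_{u_1}+u\,\partial_u+u_2\partial_{u_2}$, and let $A_i=a[u_1,u_i,u_2]$. Then

$$\mathcal Dc=-u_1A_1-u_2A_2,\qquad\mathcal D\bar N=-u_1u_2(A_1+A_2),\qquad\mathcal DN=-u^2a_{uu},$$

and therefore $\sigma\,\mathcal D\mu=(u_1\Lambda_1A_1+u_2\Lambda_2A_2)/c$. Differentiating Eq. (3.3) gives the identity

$$\begin{aligned}I\equiv N(\mathcal DR-R+1)={}&N-\bar N+\Lambda\,\mathcal DA+\sum_{i=1}^2u_iA_i\Big(u+u_i+\frac{\vartheta\Lambda_i}{y}\Big)\\&+A\,(u^2-u_1^2-u_1u_2-u_2^2)+R\,u^2a_{uu}.\end{aligned}\tag{3.10}$$

Claim (i) is the statement $I<0$. Define the nonnegative numbers

$$\beta_1=\frac{x_1\,\hat a[x_1,x_1,x,x_2]}{B},\qquad\beta=\frac{x\,\hat a[x_1,x,x,x_2]}{B}.$$

Using $A=x_1xx_2B$, $\mathcal Dx=-\zeta x$ and the recursion for divided differences, we get

$$\begin{aligned}-\mathcal DA&\ge A\,[\zeta_1(1+\beta_1)+\zeta(1+\beta)+\zeta_2],\\u_1A_1&=A\,\zeta_1\,[y+(u-u_1)\beta_1],\qquad u_2A_2\le A\,\zeta_2\,y,\\u^2a_{uu}&\le2A\,\zeta^2y_1\,[y_2+(u_2-u)\beta].\end{aligned}$$

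The last line uses $W/2\le\hat a[x_1,x,x]=B+(x-x_2)\,\hat a[x_1,x,x,x_2]$.

Insert these relations and Eq. (3.5) into Eq. (3.10), and use $\Lambda=\Lambda_i+u^2-u_i^2$. The result is

$$\frac IA\le-\zeta_1\beta_1\Lambda_1\Big[1-\vartheta\,\frac{u-u_1}{y}\Big]-\zeta\beta\,\big[\Lambda-2R\zeta y_1(u_2-u)\big]-T,\tag{3.11}$$

$$T=(1-\vartheta)(\zeta_1\Lambda_1+\zeta_2\Lambda_2)+\zeta\,\big[\Lambda-y(u+u_2)-2R\zeta y_1y_2\big].$$

**Step 4: the signs.** The first bracket in Eq. (3.11) is nonnegative because $\vartheta\le1$.

Put $\nu=\max(1-\Sigma,0)$. Equation (3.3) gives $R\le1.25\,\nu+A\Lambda/0.8$. Moreover,

$$\zeta y_1y_2A=\zeta xB\le0.235\,\zeta(1-\zeta)\le0.235/4 .$$

Therefore

$$2R\zeta y_1y_2\le2.5\,\nu\,u_2y_1+0.15\,\Lambda,\qquad2R\zeta y_1(u_2-u)\le2.5\,\nu\,u(u_2-u)+0.15\,\Lambda .$$

By Eq. (3.4), $\nu\le\Lambda/\sigma$. Also $u(u_2-u)/\sigma\le u_2/4<0.17$. So the second bracket in Eq. (3.11) exceeds $0.4\,\Lambda$.

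It remains to show that $T>0$. Since $\zeta_2\ge\zeta$,

$$T/\zeta\ge(1-\vartheta_1)\Lambda_2+g(u),\qquad g(u)=0.85\,\Lambda-y(u+u_2)-2.5\,\nu\,u_2y_1 .$$

The function $g$ decreases. Where $\nu=0$, its derivative is $-0.3u-u_2-\eta$. Where $\nu>0$, we have $u_1<1/3$, and the derivative is at most $-u_2(1-2.2u_1-2.5\eta)<0$. Evaluating $g$ at $u_2$ gives

$$T/\zeta\ge(1.85-\vartheta_1)\,[u_2+u_1(1-\sigma)]-2u_2y_2-2.5\,\nu_2\,u_2(u_1+\eta).$$

Here $\nu_2u_2\le(1-\sigma)^2/4\le(1-\sigma)/4$, so the terms with an explicit factor $u_1$ have a nonnegative sum. This leaves

$$\frac{T}{\zeta u_2}\ge1.85-\vartheta_1-2y_2-0.2\max(1-2u_2,0).\tag{3.12}$$

For $y_2\le1/4$ the right side is at least $0.15$. Otherwise use $\vartheta_1\le0.235/y_2$. The concave function $1.85-0.235/y_2-2y_2$ exceeds $0.4$, $0.28$ and $0.02$ at $y_2=0.25$, $0.58$ and $0.755$, respectively. By Eq. (3.9), $y_2<0.755$, and the last term of Eq. (3.12) vanishes when $y_2\ge0.58$. Hence $T>0$, which proves (i).

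**Step 5: proof of (ii).** We may assume $R_S\ge0$, that is, $k\Sigma\le1$. Equations (3.3), (3.5) and (3.8) give

$$N(R-R_S)=A\Lambda-(N-\bar N)R_S-\bar N\delta\,\Sigma\ \ge\ A\,S,$$

where

$$\begin{aligned}S&=\Lambda-R_S\,u_1(u_2-u)-\Sigma yf\\&=\sigma(1-\Sigma)+k\Sigma u\sigma+u_1u\,(1-k^2\Sigma u_2)+k\Sigma u_1(u_2-u)-\eta\Sigma f .\end{aligned}$$

The third term is nonnegative. Using $\sigma\le\Sigma\le2\sigma$, $k\le1$ and $1-\Sigma+\Sigma u=(1-\sigma)(1-u)+u^2$, we obtain

$$S/\sigma\ge(1-\sigma)(1-u)+u^2-2\delta\sigma u+k^2u_1(u_2-u)-0.16f .$$

Now $\delta\sigma\le0.3f$ by Eqs. (3.7) and (3.8), and $1-\sigma=f-\delta\sigma-k^2u_1u_2$. Thus

$$S/\sigma\ge f\,(0.54-1.3u)+u^2-k^2u_1u\,(1-u_2)\ \ge\ f\,(0.54-1.3u)+u^3 .$$

This is positive if $1.3u\le0.54$. Otherwise $u>0.41$, and $f\le1-u_2+\delta u_2<5/6$. The tangent bound $u^3\ge1.08u-0.432$ then gives $S/\sigma\ge0.018-u/300>0$. ∎

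### D. Separatrix, marginally bound orbit and innermost stable circular orbit

**Proposition 1.** *Assume (2.4). For each $e$, the bound orbits form a single interval $p>p_s(e)$, with $p_s(e)<(6+2e)M_B$. Moreover, $q\to\infty$ as $p\downarrow p_s(e)$.*

*Proof.* Equation (2.3) gives $m'\le M_H/[2(r+a_0)]<1/3$. Hence $(u^2a)_u=2uN(1-3mu)$ has exactly one zero, which is simple and is a maximum of $u^2a$. This excludes $\lambda=0$ together with $R\ge0$ on $[u_1,u_2]$. Also, $V_u(u_2)\ge0$ forces $r_p\ge3m(r_p)$, so bound orbits cannot approach the horizon. A connected set of bound orbits can therefore end only where $\min R=0$ and $\lambda>0$.

The set of bound orbits is open and contains all large $p$. By part (i) of the Lemma, $R$ increases with $p$ wherever $R\le1$. So no component has a finite upper end, and the set is an interval $(p_s,\infty)$.

At $p_s$, part (ii) shows that $R_S<0$ somewhere, which means $p_s<(6+2e)M_B$. At the same value of $p$, $R$ is a smooth, nonnegative, periodic function of $\chi$ with a zero. Hence $\int R^{-1/2}d\chi=\infty$, and Fatou's lemma gives $q\to\infty$. ∎

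Circular orbits have $L^2=mr^2/(r-3m)$ and $E^2=a(r-2m)/(r-3m)$. The case $e=0$ of Proposition 1, together with $m>M_B$, gives

$$r_{\rm ISCO}<6M_B,\qquad L_{\rm ISCO}>2\sqrt3\,M_B .$$

At $r=4M_B$ we have $E^2=e^\Upsilon(1-\epsilon)/(1-3\epsilon)$, with $\epsilon=4M_HM_B/(a_0+4M_B)^2$. This is below 1, because $-\Upsilon\ge2M_H/(a_0+4M_B)>3\epsilon$. Along the unstable branch $E$ decreases outward from $+\infty$, so

$$r_{\rm MBO}<4M_B,\qquad L_{\rm MBO}>4M_B .$$

The directions of the shifts found in Ref. [7] thus hold throughout the range (2.4).

## IV. Periodic orbits

### A. Classification

**Theorem 2.** *Assume (2.4), and let $0\le e<1$.*

*(a) Every bound orbit with $q\ge0$ satisfies*

$$-p\,\frac{\partial q}{\partial p}\Big|_e>\frac12\,q(q+1)(q+2).\tag{4.1}$$

*(b) For every $q>0$ there is exactly one bound orbit with rotation number $q$ and eccentricity $e$. In particular, each prograde label $(z,w,v)$ occurs exactly once. Its semi-latus rectum $p_q(e)$ is analytic in $(q,e)$ and strictly decreasing in $q$.*

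*(c) This orbit is smaller than its Schwarzschild counterpart: $p_q(e)<M_BP_q(e)$.*

*(d) If $M_H(a_0+2M_B)>3(M_B+M_H)^2$, exactly one orbit of eccentricity $e$ has $q=0$, and all larger ones precess backward. If the opposite strict inequality holds, every bound orbit is prograde.*

*Proof.* If $q\ge0$, then $R\le1$ somewhere by Eq. (3.2), so the Lemma applies. Part (i) gives

$$-p\,\partial_pq=\frac1{2\pi}\int_0^\pi\frac{p\,\partial_pR}{R^{3/2}}\,d\chi>\frac1{2\pi}\int_0^\pi\big(R^{-3/2}-R^{-1/2}\big)\,d\chi\ \ge\ \frac{(1+q)^3-(1+q)}2 .$$

The last step is Jensen's inequality for $t^3-t$, with $t=R^{-1/2}$. This proves (a).

It follows that $q(p)$ crosses each nonnegative level at most once, and does so downward. By Proposition 1 it starts from $+\infty$. To find its behavior at large $p$, put $M_t=M_B+M_H$. As $u\to0$ we have $c\to2M_t$, $A\to2M_H(a_0+2M_B)$ and $N=1+O(u^2)$. Equations (3.2) and (3.3) then give

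$$q=\frac{3M_t^2-M_H(a_0+2M_B)}{M_t\,p}+O(p^{-2}).$$

The intermediate value theorem and the implicit function theorem now give (b) and (d).

Finally, $R>R_S$ on every bound orbit. This is part (ii) of the Lemma if $\min R\le1$, and it is trivial otherwise. So the halo orbit with $p=M_BP_q(e)$ has rotation number below $q$, which gives (c). ∎

Inequality (4.1) is sharp, since it becomes an equality for circular Schwarzschild orbits. Part (d) proves that the reversal of precession seen numerically in Ref. [12] occurs at a unique $p$ for each eccentricity.

For an extended halo, the shift in (c) can be evaluated in closed form. Set $M_B=1$ and $\kappa=M_H/(a_0+2)^2$. On bounded radial intervals,

$$a=e^{\Upsilon(2)}\big[1-2u+2\kappa(1-2u)^2/u+O(\kappa/a_0)\big].$$

With $X=1+e\cos\chi$, Eq. (3.2) becomes

$$R=R_S+2\kappa\Big[\frac{H}{X}+2+2R_S\Big]+O(\kappa/a_0),\qquad H=\frac{p\,(p-5+e^2)}{1-e^2}+8 .$$

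Now hold $q$ and $e$ fixed. We use $p\,\partial_pR_S=1-R_S$ and $(p-4)/(XR_S)=p/X+2/R_S$, and substitute $\chi=\pi-2\psi$. With $P=P_q(e)$ and $H$ evaluated at $p=P$, we find

$$\frac{p_q(e)}{P}=1-\frac{2\kappa}{Y-1}\left[\frac{H}{P-4}\Big(\frac{P\,\mathsf\Pi}{(1-e)\,\mathsf K}+2Y\Big)+2Y+2\right]+O(\kappa/a_0),\tag{4.2}$$

where $Y=P\,\mathsf E/[(P-6-2e)\,\mathsf K]$. The complete elliptic integrals $\mathsf K,\mathsf E,\mathsf\Pi$ have squared modulus $4e/(P-6+2e)$, and $\mathsf\Pi$ has characteristic $-2e/(1-e)$. The error constant depends on $(q,e)$.

As $q\to\infty$, the first-order term tends to $-32\kappa/(1-e^2)$. This limit is the separatrix shift (compare Ref. [14]), and at $e=0$ it reproduces the ISCO shift of Ref. [4].

### B. Other density profiles

Uniqueness in the inner region does not depend on the Hernquist form. The following argument adapts Pratt's comparison of utility functions [19].

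**Theorem 3.** *In an Einstein cluster, suppose that $\Gamma=rm'/m$ is nondecreasing in $r$ and below 1 on some radial interval. Among the bound orbits of eccentricity $e$ contained in that interval, $q$ is strictly decreasing in $p$. Each label therefore occurs at most once.*

*Proof.* Put $F=1/a$ and $\Psi=[F(u)-F(u_1)]/[F(u_2)-F(u_1)]$. Equation (3.1) gives

$$\frac Rb=\frac{(u_2^2-u_1^2)\Psi-(u^2-u_1^2)}{\Delta}.$$

At fixed $e$ and $\chi$, the right side depends on $p$ only through $\Psi$. By Eq. (2.2),

$$\Xi\equiv\frac{uF_{uu}}{F_u}=\frac{4mu-\Gamma}{1-2mu}.$$

The hypotheses make $mu$ strictly increasing in $u$, and $\Xi$ nondecreasing in $u$. Differentiation gives

$$-p\,\partial_p\Psi=\Psi(1-\Psi)(\Xi_--\Xi_+)\le0,$$

where $\Xi_-$ and $\Xi_+$ are the averages of $\Xi$ over $[u_1,u]$ and $[u,u_2]$ with weight $F_u$. So $R/b$ is nondecreasing in $p$. This also holds for $e=0$, where $R/b=1-\Xi$. Since $b$ strictly increases with $p$, so does $R$, and Eq. (3.2) completes the proof. ∎

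For a power-law cusp or spike, $m=M_B+m_0r^n$ with $m_0,n>0$, the hypotheses hold wherever $(n-1)m_0r^n<M_B$.

### C. Orbits with equal angular momentum

Periodic orbits are usually tabulated at fixed $L$, and in the examples of Ref. [7] $q$ increases with $E$. This monotonicity does not hold in general.

**Proposition 2.** *Fix $M_H/a_0\in(0,1/10]$ and $L>4M_B$. For all sufficiently large $a_0/M_B$, infinitely many prograde labels are each carried by at least two orbits of angular momentum $L$. If $L$ is close enough to $4M_B$, then $L<L_{\rm MBO}$ and there are at least three such orbits.*

*Proof.* Set $M_B=1$ and $\mathcal E=E\,e^{-\Upsilon(2)/2}$. As $a_0\to\infty$, $e^{\Upsilon(2)}$ tends to a constant $N_*<1$. On compact radial intervals, $a\,e^{-\Upsilon(2)}\to1-2u$ together with its derivatives.

By Proposition 1, every critical point of $V$ with $r\ge6$ is a strict minimum. For large $a_0$, the only critical point with $r\le6$ is the top of the barrier. So there is a single well, and $q$ is continuous in $\mathcal E$.

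Let $u_-<u_+$ be the two smallest roots of $\mathcal P=\lambda\mathcal E^2-(1-2u)(\lambda+u^2)$, and define

$$\Theta(\mathcal E)=\frac1\pi\int_{u_-}^{u_+}\frac{du}{\sqrt{\mathcal P}}.$$

This function is analytic near $\mathcal E=1$. For $\mathcal E<1$ we have $1+q\to\Theta(\mathcal E)$ as $a_0\to\infty$.

For $\mathcal E$ slightly above 1, the orbit is still bound by the halo, while $u_1\to0$ and $u_2\to u_+$. At $\mathcal E=1$, Eq. (3.3) gives the limit $\mu=1/2$, and $u_+<1/4$. Hence, for $\mathcal E$ near 1, the bound $R\ge1-\Sigma/\mu$ from the proof of Theorem 1 keeps $R$ away from zero. Dominated convergence gives

$$1+q\to\frac1\pi\int_0^{u_+}\frac{du}{\sqrt{\mathcal P}}=\Theta(1)-\frac L\pi\sqrt{\mathcal E^2-1}+O(\mathcal E^2-1).$$

The limiting rotation number therefore falls just above $\mathcal E=1$.

At the bottom of the well, $\Theta$ is smaller than $\Theta(1)$. To see this, note that the Schwarzschild value of $P$ is the larger root of $P^2-L^2P+L^2(3+e^2)=0$, which decreases with $e$. Jensen's inequality gives $1+q_S\ge(1-6/P)^{-1/2}$, with equality at $e=0$.

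We can thus choose $\mathcal E_1<\mathcal E_2<1<\mathcal E_3$ such that $0<q(\mathcal E_1)<q(\mathcal E_3)<q(\mathcal E_2)$ for all large $a_0$. Every rational number between $q(\mathcal E_3)$ and $q(\mathcal E_2)$ is attained at least twice.

For $L$ near 4, the top of the barrier has $E^2$ close to $N_*<1$. Then $L<L_{\rm MBO}$, and $q$ diverges as the energy approaches the top. This supplies the third orbit. ∎

## V. Gravitational waveform from periodic orbits

We use the quadrupole kludge [20], as in Ref. [7]. Define $Z=r^2e^{2i\phi}$. For a body of mass $m_*$ at distance $D_L$ and inclination $\iota$, with a suitable origin of $\phi$,

$$h_+=\frac{m_*}{2D_L}\frac{d^2}{dt^2}\Big[(1+\cos^2\iota)\,{\rm Re}\,Z+\sin^2\iota\,|Z|\Big],\qquad h_\times=\frac{m_*\cos\iota}{D_L}\frac{d^2}{dt^2}\,{\rm Im}\,Z .\tag{5.1}$$

The spectral lines of one orbit lie at integer combinations of $\omega_r$ and $\omega_\phi$, and their positions cannot reveal the halo. The Schwarzschild orbit with the same $q>0$ and $e$ reproduces both frequencies once its mass is adjusted, which is the matching used in Ref. [16]. The shape of the waveform does reveal the halo.

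**Theorem 4.** *Suppose that two noncircular bound orbits, in Einstein clusters with mass functions $m$ and $\tilde m$, emit the same waveform (5.1) in all directions, up to a positive constant factor. Then for some $s>0$,*

$$\tilde r(t)=s\,r(t),\qquad\tilde m(sr)=s\,m(r)\quad\text{for }r_p\le r\le r_a .\tag{5.2}$$

*In particular, an orbit that crosses matter never has a Schwarzschild waveform, for any mass and orbital elements. If both spacetimes have the form (2.3), then $M_B,M_H,a_0,p,e$ all coincide.*

*Proof.* By Eq. (5.1), the waveforms determine the second time derivatives of $Z$ and $|Z|$. Both functions are bounded. Hence $\tilde Z=s^2Z+c_1$ and $|\tilde Z|=s^2|Z|+c_0$, with constants $s>0$, $c_0$ and $c_1$.

Suppose $c_1\ne0$. Since $\phi$ grows without bound, $Z$ is at some time parallel to $c_1$, which gives $c_0=|c_1|$. At another time it is antiparallel, which gives $c_0<|c_1|$. This is a contradiction, so $\tilde Z=s^2Z$.

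By Eq. (3.1),

$$\mathcal A\equiv\frac{{\rm Im}(Z^*\,dZ/dt)}{|Z|}=\frac{2L}{E}\,a(r).$$

Equation (2.1) then gives the inversion formula

$$\frac{m}{r-2m}=\frac{d\ln\mathcal A}{d\ln|Z|}.\tag{5.3}$$

It is unchanged when $Z$ is rescaled, which proves Eq. (5.2).

For the family (2.3), Eq. (5.2) is an identity between rational functions and so holds for all $r$. Comparing the pole, the zero of $m'$ and the value at infinity gives $(\tilde a_0,\tilde M_B,\tilde M_H)=s\,(a_0,M_B,M_H)$. The radial periods then differ by the factor $s$, so $s=1$. ∎

Conversely, if the mass functions are related as in Eq. (5.2), then $\tilde a(sr)\propto a(r)$ on that interval. The two waveforms then agree up to constant rescalings of amplitude and time. So Eq. (5.3) extracts all that the shape of the waveform says about the profile.

For a periodic orbit with known label, $z\notin\{1,2,4\}$, and radial period $T_r$, one polarization in one direction is enough, provided $\cos\iota\ne0$. The relation $Z(t+T_r)=e^{4\pi iq}Z(t)$ shows that ${\rm Im}\,Z$ has zero mean. Integrating $h_\times$ twice therefore fixes it up to scale, and

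$$Z(t)=\frac{{\rm Im}\,Z(t+T_r)-e^{-4\pi iq}\,{\rm Im}\,Z(t)}{\sin4\pi q}.$$

The reconstruction yields a null test for matter. Regard $\mathcal A$ as a function of $|Z|^{-1/2}\propto u$. Let $\mathcal A_1$, $\mathcal A_2$ and $\mathcal A_0$ be its values at apoapsis, at periapsis and at the midpoint of that range. Then

$$\mathcal J\equiv\frac{\mathcal A_1+\mathcal A_2-2\mathcal A_0}{\mathcal A_1-\mathcal A_2}=\frac{e\,a[u_1,1/p,u_2]}{p\,c}.\tag{5.4}$$

This number does not depend on the distance, on $m_*$, or on any constant redshift. By convexity, $\mathcal J\ge0$ in every Einstein cluster, and $\mathcal J=0$ exactly when the orbit crosses no matter.

For the Hernquist halo, the bounds $W_\infty/4<B\le W_\infty/2$ and $0.8<\bar N\le1$ give

$$\mathcal J=\theta\,\frac{e\,M_H(a_0+2M_B)\,r_pr_a}{\bar M\,(r_p+\ell)(p+\ell)(r_a+\ell)},\qquad\frac12<\theta<\frac54 .\tag{5.5}$$

This holds for every noncircular bound orbit. For a fixed orbit and $a_0\to\infty$ it becomes $\mathcal J\simeq e\,M_Hr_pr_a/(M_Ba_0^2)$. Reference [16] gave upper estimates for the residual left after fitting a vacuum waveform. Equation (5.5) bounds from both sides an invariant that no Schwarzschild fit can change.

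## VI. Conclusion and outlook

For the Hernquist-type black hole in the range (2.4), the prograde periodic orbits are in one-to-one correspondence with the data $(z,w,v,e)$. Each is smaller than the vacuum orbit with the same data, and the rotation number obeys the sharp inequality (4.1). The corresponding uniqueness statement at fixed angular momentum is false. In any Einstein cluster, matter crossed by an orbit lowers its periapsis advance below the Schwarzschild value for the chord mass $\bar M$. The same matter leaves a positive imprint $\mathcal J$ on the quadrupole waveform.

The scope of these results has three limits. First, the constants in (2.4) are sufficient, and we do not claim that they are optimal. Second, the orbital results are exact for geodesics around a nonrotating black hole, but Sec. V is exact only within the quadrupole kludge. That model omits higher multipoles, radiation reaction and the response of the halo. Third, identifiability does not imply detectability. For strong-field orbits in an extended halo, $\mathcal J$ is of order $M_HM_B/a_0^2$, far below the redshift $M_H/a_0$, so the inversion is poorly conditioned for galactic parameters. Extending Theorem 4 to fully relativistic waveforms, and Theorem 2 to rotating black holes, remains open.
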